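\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}

\title{Existence, uniqueness, and fixed-time regularity for stochastic
evolution equations at the critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersson, Jentzen, and Kurniawan bounded the solution of a parabolic
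stochastic evolution equation (SEE) in $L^p(\P;H)$ at every positive time.
Their drift, diffusion, and initial value may lose $\alpha<1$, $\beta<1/2$,
and $\delta<1/2$ powers of the generator. We prove this bound at $\alpha=1$,
$\beta=1/2$, and $\delta=1/2$ simultaneously, when the critical parts of the
coefficients are autonomous and parabolic. For such equations the variational
and maximal regularity theories place the solution in $H$ only at almost every
time. The proof compares the solution, in law, with its time dilation. Our
parabolicity condition is sharp if $p=2$, if only one coefficient is critical,
or if the critical parts are affine. For every $p>2$ we show that the
condition which is sharp in these cases does not suffice in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ and $U$ be separable real Hilbert spaces, let $W$ be an
$\Id_U$-cylindrical Wiener process, and let $p\in[2,\infty)$. Let
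$A=-\Lambda$ generate an exponentially stable analytic semigroup
$S(t)=e^{tA}$ on $H$, and let $H_{-r}$ be the completion of $H$ in the norm
$\|\Lambda^{-r}x\|$. We study the SEE
\begin{equation}\label{eq:SEE}
X_t=S(t)\xi+\int_0^t S(t-s)\big[F(X_s)+\bF(s,X_s)\big]\dd s
+\int_0^t S(t-s)\big[B(X_s)+\bB(s,X_s)\big]\dd W_s .
\end{equation}
The coefficients $\bF$ and $\bB$ are those of Andersson, Jentzen \&
Kurniawan~\cite{AJK}. They are Lipschitz continuous from $H$ to $H_{-\alpha}$
and to $HS(U,H_{-\beta})$, where $\alpha<1$ and $\beta<1/2$. They may be
random, time-dependent, and singular at time zero. For $F=B=0$, Theorem~2.9
in~\cite{AJK} gives a unique solution and a bound for it at every time. For
coefficients without singularities the bound reads
\begin{equation}\label{eq:goal}
\sup_{t\in(0,T]} t^{\delta}\,\|X_t\|_{L^p(\P;H)}
\le C\big(1+\|\xi\|_{L^p(\P;H_{-\delta})}\big),
\end{equation}
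where $0\le\delta<1/2$, or $0\le\delta<1$ if the noise is additive. For
multiplicative noise $\delta>1/2$ is impossible
\cite[Propositions~3.2 and~3.4]{AJK}. Naik \& Tripathi~\cite{NT} recently
extended the theorem to singular and local Lipschitz conditions. The three
inequalities for $\alpha,\beta,\delta$ remain strict in their work.

We allow $\delta=1/2$, and we add Lipschitz maps
\[
F\colon H\to H_{-1},\qquad B\colon H\to HS(U,H_{-1/2}),
\]
which correspond to $\alpha=1$ and $\beta=1/2$. (If $A$ is not self-adjoint,
the space $\cH$ of Subsection~\ref{sec:notation} replaces $H_{-1/2}$.) These
terms have the same order as $A$. They include quasilinear systems with
gradient noise.

At these exponents existence and uniqueness are well understood, through the
variational method (see Liu \& R\"ockner~\cite{LR} and, for higher moments,
Gnann, Hoogendijk \& Veraar~\cite{GHV}) and through stochastic maximal
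regularity (see van Neerven, Veraar \& Weis~\cite{NVW} and Agresti \&
Veraar~\cite{AV}). Both methods control time integrals of powers of $\|X_t\|$.
At a prescribed time they control $X_t$ only in a trace space larger than $H$.
The same is true of the higher integrability theorem of Bechtel \&
Veraar~\cite{BV} for linear equations with symmetric drift, and of the
fractional time regularity of Breit \& Hofmanov\'a~\cite{BH}. Bounds at fixed
times are known for equations of gradient type with more regular noise; see
Gess~\cite{Gess}. We are not aware of an earlier proof of \eqref{eq:goal} for
general critical coefficients, even for $p=2$ and $\delta=0$.

To state our hypothesis put
$|y\wedge u|=(\|y\|^2\|u\|^2-\langle y,u\rangle^2)^{1/2}$ for $y,u\in H$. For
$\tau\ge0$, $f\in H_{-1}$, and $g\in HS(U,H_{-1/2})$ put
\[
\cQ_\tau(u,f,g)=\langle\Lambda^{-1}f,u\rangle+\tau\,|\Lambda^{-1}f\wedge u|
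+\tfrac{p-1}{2}\,\|g\|^2_{HS(U,H_{-1/2})}.
\]
Condition $(\mathrm C_\tau)$ means that $A$ is self-adjoint and that for some
$\kappa\in[0,1)$
\begin{equation}\label{eq:C}
\cQ_\tau\big(x-y,\,F(x)-F(y),\,B(x)-B(y)\big)\le\kappa\,\|x-y\|^2
\qquad\text{for all }x,y\in H .
\end{equation}
For $p=2$, condition $(\mathrm C_0)$ is the usual strong monotonicity. For
$p>2$ it contains the factor $p-1$ familiar from moment estimates
\cite{BrV,GHV}. Let $\ell_0,\ell_1$ be the Lipschitz constants of $F,B$. We
assume one of the following.
\begin{enumerate}
\item[(P1)] $(\mathrm C_\tau)$ holds with
$\tau=\tau_p:=\frac{p-2}{2\sqrt{p-1}}$.
\item[(P2)] $(\mathrm C_0)$ holds and $B$ is constant.
\item[(P3)] $(\mathrm C_0)$ holds and $F$ and $B$ are affine.
\item[(P4)] $K(\ell_0+\ell_1)<1$, where $K$ is the constant of
Lemma~\ref{lem:linear}. Here $A$ need not be self-adjoint.
\end{enumerate}
If $p=2$ or $F$ is constant, then (P1) is just $(\mathrm C_0)$. If
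$(\mathrm C_0)$ holds for $p=2$, then (P1) holds for some $p>2$.

Our main result, Theorem~\ref{thm:main}, states that under any of these
hypotheses $X_t\in L^p(\P;H)$ for \emph{every} $t>0$, with the same rate of
blow-up at $t=0$ as in~\cite{AJK}. In this norm $X_t$ is continuous in $t$ and
H\"older continuous in $\xi$. For self-adjoint $A$ this gives \eqref{eq:goal}
for all $\delta\in[0,1/2]$ (Corollary~\ref{cor:sa}). Since (P4) is void for
$F=B=0$, the theorem contains items (i) and (ii) of
\cite[Theorem~2.9]{AJK}, up to the value of the constant. The existence and
uniqueness assertion uses only known arguments. The new part is the regularity
at fixed times.

Section~\ref{sec:examples} examines the hypotheses. The bound \eqref{eq:goal}
fails if $\kappa=1$ is admitted in $(\mathrm C_0)$
(Proposition~\ref{prop:nec}). It also fails if the critical coefficients may
depend on time in a merely bounded way, and the H\"older dependence on $\xi$
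cannot be made Lipschitz (Proposition~\ref{prop:time}). One might hope that
$(\mathrm C_0)$ alone suffices for all $p$. It does if $p=2$, if $F$ or $B$ is
constant, or if both are affine. Proposition~\ref{prop:cascade} shows that in
general it does not, for any $p>2$, however small $\ell_1$ is. Thus
$\tau=\tau_p$ suffices in \eqref{eq:C} and $\tau=0$ does not. We have not
determined the least admissible $\tau$.

The main idea is in Lemma~\ref{lem:dilation}. The process
$(X_{\lambda t})_{t\ge0}$ nearly solves the autonomous equation driven by the
rescaled Wiener process, and the exact solution of that equation has the law
of $X$. This allows us to differentiate $\int_0^h\E\|X_t\|^p\dd t$ in $h$. For
deterministic equations, time dilations were used by B\'enilan \&
Crandall~\cite{BC} and Angenent~\cite{Ang}. The sharp factor $(p-1)/2$ comes
from It\^o's formula for $x\mapsto\int_0^\infty\|S(t)x\|^p\dd t$
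(Lemma~\ref{lem:sharp}), which also yields the best constant in stochastic
maximal $L^p$-regularity for self-adjoint operators. The number $\tau_p$ is
known from the theory of $L^p$-dissipativity~\cite{CM}; for explicit constants
in deterministic maximal regularity see~\cite{EGH}. Case (P2) uses the real
variable method of Caffarelli \& Peral~\cite{CP} and Shen~\cite{Shen}. Case
(P3) uses hypercontractivity, as L\^e~\cite{Le} did for the parabolic Anderson
model. The terms $\bF$ and $\bB$ destroy the dilation structure. We add them
last, by an iteration of Campanato type.

\subsection{Notation}\label{sec:notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $H$. We set $\|x\|=\infty$ on $H_{-1}\setminus H$, so that
$\|\cdot\|$ is lower semicontinuous on $H_{-1}$. For $x\in H_{-1}$ and $h>0$
let
\[
\|x\|_{\cH}^2=2\int_0^\infty\|S(t)x\|^2\dd t,\qquad
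|x|_h^2=\frac1h\int_0^h\|S(t)x\|^2\dd t .
\]
These are equivalent norms on the Hilbert space $\cH$ on which they are
finite. The space $H$ is dense in $\cH$, and $\cH=H_{-1/2}$ isometrically if
$A$ is self-adjoint. Boundedness of $S$ gives, for $0<r\le h$,
\begin{equation}\label{eq:elem}
\|S(r)x\|\le C|x|_r,\quad |x|_r\le (h/r)^{1/2}|x|_h,\quad
|x|_h\le C|x|_r,\quad |x|_r\le C\|x\| .
\end{equation}
For a random variable $\zeta$ let $\|\zeta\|_p=(\E\|\zeta\|^p)^{1/p}$ and
$|\zeta|_{p,h}=(\E|\zeta|_h^p)^{1/p}$. For a process $u$, an interval $I$, and
the number $\gamma$ fixed below, let
\[
\|u\|_{p,q;I}=\Big\|\Big(\frac1{|I|}\int_I\|u_t\|^q\dd t\Big)^{1/q}\Big\|_{L^p(\P)},
\qquad
[u]_h=\Big\|\Big(\frac1{h^{1+\gamma}}\int_0^h t^\gamma\|u_t\|^2\dd t\Big)^{1/2}\Big\|_{L^p(\P)},
\]
and let $\|u\|_{p,q;h}=\|u\|_{p,q;(0,h)}$. We put
\[
\cI(f,g)_t=\int_0^tS(t-s)f_s\dd s+\int_0^tS(t-s)g_s\dd W_s ,
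\]
with integrals taken in $H_{-1}$. Unless stated otherwise, drift integrands
are measured in $H_{-1}$ and diffusion integrands in $HS(U,\cH)$. We use the
standard fact that, for $v$ with paths in $L^2(0,h;H)$, the identity
$v=S\zeta+\cI(f,g)$ is equivalent to $v_0=\zeta$ and
$\mathrm dv=(Av+f)\dd t+g\dd W$ in $H_{-1}$.

\section{SEEs with critical coefficients and singularities at the initial time}

\subsection{Setting}\label{sec:setting}

The following is assumed throughout this section. Let $H,U,A,p$ be as in the
introduction, let $T>0$, and let $W$ be a cylindrical Wiener process on a
stochastic basis $(\Omega,\cF,\P,(\cF_t)_{t\ge0})$. Let $F\colon H\to H_{-1}$
and $B\colon H\to HS(U,\cH)$ be Lipschitz continuous with constants $\ell_0$
and $\ell_1$. Assume one of (P1)--(P4), and put
$c_0=\|F(0)\|_{H_{-1}}+\|B(0)\|_{HS(U,\cH)}$.

Let $\alpha\in[0,1)$, $\beta\in[0,1/2)$, $\hat\alpha<1$, $\hat\beta<1/2$, and
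$\varrho=\min\{1-\alpha,1/2-\beta\}$. Let $\bF$ and $\bB$ be maps on
$[0,T]\times\Omega\times H$, measurable for the product of the predictable and
Borel $\sigma$-algebras, such that for all $t\in(0,T]$ and
$\zeta,\zeta'\in L^p(\P;H)$
\begin{align*}
\|\bF(t,\zeta)-\bF(t,\zeta')\|_{L^p(\P;H_{-\alpha})}&\le L_0\|\zeta-\zeta'\|_p,
&\|\bF(t,0)\|_{L^p(\P;H_{-\alpha})}&\le\hat L_0t^{-\hat\alpha},\\
\|\bB(t,\zeta)-\bB(t,\zeta')\|_{L^p(\P;HS(U,H_{-\beta}))}&\le L_1\|\zeta-\zeta'\|_p,
&\|\bB(t,0)\|_{L^p(\P;HS(U,H_{-\beta}))}&\le\hat L_1t^{-\hat\beta}.
\end{align*}
Multiplying $\zeta$ and $\zeta'$ by indicators of events shows that the two
Lipschitz bounds also hold almost surely, without the $L^p(\P)$-norms. A
generator with spectrum in $\{\operatorname{Re}z<\eta\}$, as in~\cite{AJK}, is
covered by moving $\eta x$ into $\bF$.

Let $\gamma=0$, except that any $\gamma\in[0,1)$ is allowed under (P4) if
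$\ell_1=L_1=0$. Assume $\alpha+\hat\alpha<(3+\gamma)/2$. An \emph{initial
value} is an $\cF_0$-measurable $\xi\colon\Omega\to H_{-1}$ with
$[S\xi]_T<\infty$. For such $\xi$ put
\[
D_\xi(t)=[S\xi]_t+c_0+\hat L_0\,t^{1-\alpha-\hat\alpha}
+\hat L_1\,t^{1/2-\beta-\hat\beta}.
\]
A \emph{solution} is a predictable $H_{-1}$-valued process $X$ with
$[X]_T<\infty$ which satisfies \eqref{eq:SEE} almost surely for each
$t\in[0,T]$. It lies in $H$ for almost every $(t,\omega)$, so the integrals
are defined in $H_{-1}$.

Constants $C$ depend only on $A,T,p,\gamma,\kappa,\ell_0,\ell_1,L_0,L_1$, and
the exponents in use.

\subsection{Deterministic and stochastic convolutions}

Let $\|\cdot\|_*$ stand for one of the three norms $\|\cdot\|_{p,2;h}$,
$\|\cdot\|_{p,p;h}$, $[\,\cdot\,]_h$. The first lemma collects known estimates;
cf.\ \cite{LV,NVW}.

\begin{lemma}\label{lem:linear}
Let $h>0$ and let $f,g$ be predictable. For the third norm assume $g=0$ if
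$\gamma>0$.
\begin{enumerate}[(i)]
\item There is $K=K(A,p,\gamma)$ such that
$\|\cI(f,g)\|_*\le K(\|f\|_*+\|g\|_*)$.
\item For the first and third norms,
$\|\cI(f,g)\|_*\le C(h^{1-\alpha}\|f\|_*+h^{1/2-\beta}\|g\|_*)$ if $f$ and $g$
are measured in $H_{-\alpha}$ and $HS(U,H_{-\beta})$.
\item Up to a constant, the right-hand sides in (i) and (ii) also bound
$|\cI(f,g)_t|_{p,h}$. Here $t\in[0,h]$ for the first norm and $t=h$ for the
third.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\mapsto\cI(f,0)$ is bounded from $L^q(\R_+;H_{-1})$ to $L^q(\R_+;H)$
for $1<q<\infty$ by de~Simon~\cite{dS}. It is bounded between the
corresponding spaces $L^2(t^\gamma\mathrm dt)$ for $0\le\gamma<1$ by Pr\"uss
\& Simonett~\cite{PS}. For the first norm, regard $\cI(0,g)$ as one stochastic
integral with values in $L^2(0,h;H)$. Its integrand has Hilbert--Schmidt norm
at most $\|g_s\|$, and the Burkholder--Davis--Gundy (BDG) inequality applies.

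For the second norm, BDG at each fixed time leaves us to estimate
$\phi(t)=\int_0^t\|S(t-s)g_s\|_{HS(U,H)}^2\dd s$ in $L^{p/2}(0,h)$. The
function $r\mapsto\|S(r)g_s\|^2_{HS(U,H)}$ has a non-increasing majorant with
integral at most $C\|g_s\|^2$. Hence
$\int\phi w\le C\int\|g_s\|^2\,\mathsf Mw(s)\dd s$ for $w\ge0$, where
$\mathsf M$ is the Hardy--Littlewood maximal operator. Since $\mathsf M$ is
bounded on the dual of $L^{p/2}$, (i) follows.

For (ii) use
\[
\|\cI(f,0)_t\|\le Ch^{1-\alpha}\int_0^1(1-r)^{-\alpha}\|f_{rt}\|_{H_{-\alpha}}\dd r,
\qquad [f_{r\cdot}]_h\le r^{-(1+\gamma)/2}[f]_h .
\]
Treat $g$ as for the first norm above, using
$\int_0^h\|S(r)x\|^2\dd r\le Ch^{1-2\beta}\|x\|^2_{H_{-\beta}}$. Finally,
$S(r)\cI(f,g)_t=\cI(1_{[0,t]}f,1_{[0,t]}g)_{t+r}$. So (iii) follows from (i)
and (ii) on $(0,2h)$.
\end{proof}

\begin{lemma}[Sharp $L^p$-inequality]\label{lem:sharp}
Let $A$ be self-adjoint, let $f,g$ be predictable with
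$\|f\|_{p,p;h}+\|g\|_{p,p;h}<\infty$, and let $v=\cI(f,g)$. Then
\begin{equation}\label{eq:sharp}
\E\int_0^h\|v_t\|^p\dd t
\le\E\int_0^h\|v_t\|^{p-2}\,\cQ_{\tau_p}(v_t,f_t,g_t)\dd t .
\end{equation}
In particular, $\|\cI(0,g)\|_{p,p;h}\le\sqrt{(p-1)/2}\;\|g\|_{p,p;h}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, spectral projections, and dominated convergence we
may assume that $\Lambda$ is bounded. The function
$V(x)=\int_0^\infty\|S(t)x\|^p\dd t$ is of class $C^2$ on $H$, and
$V'(x)\Lambda x=\|x\|^p$. Fix $x,y\ne0$ and write
\[
x_t=S(t)x,\quad y_t=S(t)y,\quad
a=\frac{\|\Lambda^{1/2}x_t\|}{\|x_t\|},\quad
b=\frac{\|\Lambda^{1/2}y_t\|}{\|y_t\|}.
\]
The logarithmic derivatives of $\|x_t\|$ and $\|y_t\|$ are $-a^2$ and $-b^2$.
Therefore
\begin{equation}\label{eq:exact}
\int_0^\infty\big((p-j)a^2+jb^2\big)\|x_t\|^{p-j}\|y_t\|^j\dd t
=\|x\|^{p-j}\|y\|^j,\qquad j=1,2 .
\end{equation}
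The case $j=1$ and the inequality $2\sqrt{p-1}\,ab\le(p-1)a^2+b^2$ give
\[
V'(x)\Lambda y\le p\int_0^\infty ab\,\|x_t\|^{p-1}\|y_t\|\dd t
\le\frac{p}{2\sqrt{p-1}}\,\|x\|^{p-1}\|y\| .
\]
Now $p^2/(4(p-1))=1+\tau_p^2$ and $V'(x)\Lambda x=\|x\|^p$. So the functional
$y\mapsto V'(x)\Lambda y$ is represented by a vector $\|x\|^{p-2}(x+x')$ with
$x'\perp x$ and $\|x'\|\le\tau_p\|x\|$. It follows that
\begin{equation}\label{eq:V1}
V'(x)\Lambda y\le\|x\|^{p-2}\big(\langle y,x\rangle+\tau_p|y\wedge x|\big).
\end{equation}
Self-adjointness gives
$|\langle x_t,\Lambda^{1/2}y_t\rangle|\le\min\{a,b\}\|x_t\|\|y_t\|$. Hence
\[
V''(x)(\Lambda^{1/2}y,\Lambda^{1/2}y)
\le\int_0^\infty\big[pb^2+p(p-2)\min\{a,b\}^2\big]\|x_t\|^{p-2}\|y_t\|^2\dd t .
\]
Since $p\min\{a,b\}^2\le(p-1)a^2+b^2$, the bracket is at most
$(p-1)((p-2)a^2+2b^2)$. The case $j=2$ of \eqref{eq:exact} yields
\begin{equation}\label{eq:V2}
V''(x)(\Lambda^{1/2}y,\Lambda^{1/2}y)\le(p-1)\|x\|^{p-2}\|y\|^2 .
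\end{equation}
By continuity \eqref{eq:V1} and \eqref{eq:V2} hold for all $x,y$. Apply It\^o's
formula to $V(v_t)$. Use \eqref{eq:V1} with $y=\Lambda^{-1}f_t$, and
\eqref{eq:V2} with $y=\Lambda^{-1/2}g_te_k$ for an orthonormal basis $(e_k)$ of
$U$. The stochastic integral has mean zero, since
$\E\sup_t\|v_t\|^p<\infty$ for bounded $\Lambda$. As $V(v_0)=0\le V(v_h)$, we
obtain \eqref{eq:sharp}. The last assertion follows by H\"older's inequality.
\end{proof}

\subsection{A perturbation estimate}

\begin{prop}[Perturbation estimate]\label{prop:pert}
Let $\|\cdot\|_*$ be one of the three norms, where $\|\cdot\|_{p,p;h}$ is
admitted only under \textup{(P1)} or \textup{(P4)}. Let $Y,Y'$ be predictable
with finite norm, let $\mu\in[0,1]$, and let $\chi\colon(0,h)\to[0,1]$ be
measurable. Put
\[
u=\chi\,(Y-Y'),\qquad f=\mu\chi\,(F(Y)-F(Y')),\qquad g=\mu\chi\,(B(Y)-B(Y')).
\]
Then $\|u\|_*\le C\|u-\cI(f,g)\|_*$, with $C$ independent of $h$.
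\end{prop}

\begin{proof}
Under (P4) this follows from Lemma~\ref{lem:linear}(i). In the other cases
$\gamma=0$. Put $v=\cI(f,g)$ and $z=u-v$, and let $\tau$ be the number for
which $(\mathrm C_\tau)$ is assumed. Then $\cQ_\tau(u,f,g)\le\kappa\|u\|^2$.
Moreover, $\cQ_\tau(\cdot,f,g)$ is Lipschitz with constant
$(1+\tau)\|f\|\le C\|u\|$. Hence for some $\kappa'<1$
\begin{equation}\label{eq:Qv}
\cQ_0(v,f,g)\le\cQ_\tau(v,f,g)\le\kappa'\|v\|^2+C\|z\|^2 .
\end{equation}
Under (P1), inserting this in \eqref{eq:sharp} and using H\"older's inequality
gives $\|v\|_{p,p;h}\le C\|z\|_{p,p;h}$.

For $\|\cdot\|_{p,2;h}$ we use the usual energy argument; cf.~\cite{GHV}. Let
$y_t=\|v_t\|_{\cH}$. It\^o's formula in the triple
$H\subset\cH\subset H_{-1}$ \cite[Theorem~4.2.5]{LR} and \eqref{eq:Qv} give,
for $r\in\{2,p\}$ and some $c>0$,
\begin{equation}\label{eq:energy}
y_t^r+c\int_0^ty^{r-2}\|v\|^2\dd s
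\le C\int_0^ty^{r-2}\|z\|^2\dd s+r\int_0^ty^{r-2}\dd M ,
\end{equation}
where $M$ is a local martingale with
$\mathrm d\langle M\rangle\le y^2\|g\|^2\dd t$. Let $N$ be the $L^p(\P)$-norm
of $\sup_{t\le h}y_t$. It is finite by \eqref{eq:energy} with $r=2$, BDG, and
stopping. Let $a=h^{1/2}\|z\|_{p,2;h}$ and $b=h^{1/2}\|v\|_{p,2;h}$.

Take expectations in \eqref{eq:energy} with $r=p$. Since
$\|g\|\le\ell_1(\|v\|+\|z\|)$, we get
$\E\int_0^hy^{p-2}\|g\|^2\dd s\le CN^{p-2}a^2$. Taking suprema first and using
BDG then gives $N^p\le CN^{p-2}a^2+CN^{p-1}a$, so $N\le Ca$. Finally,
\eqref{eq:energy} with $r=2$ and BDG in $L^{p/2}(\P)$ give
$b^2\le Ca^2+CN(a+b)$. Thus $b\le Ca$.
\end{proof}

Put $\Gamma(Y)=\cI(F(Y)-F(0),B(Y)-B(0))$.

\begin{lemma}[Existence and integrated bounds]\label{lem:exist}
\leavevmode
\begin{enumerate}[(i)]
\item For each norm in Proposition~\ref{prop:pert}, $\Id-\Gamma$ is a
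bijection of the space of predictable processes with finite norm. Its inverse
is Lipschitz, uniformly in $h$.
\item There is $h_0\in(0,1]$ such that, if $T\le h_0$, every initial value
$\xi$ has a solution $X^\xi$, unique up to modifications. For $t\in(0,T]$,
\begin{equation}\label{eq:weak}
|X^\xi_t|_{p,t}\le CD_\xi(t),\qquad
|X^\xi_t-X^{\xi'}_t|_{p,t}\le C[S(\xi-\xi')]_t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:pert}, $\Id-\mu\Gamma$ has a $C$-Lipschitz inverse on
its range for all $\mu\in[0,1]$. Suppose it is onto, as it is for $\mu=0$.
Since $\Gamma$ is Lipschitz,
$Y\mapsto(\Id-\mu\Gamma)^{-1}(Z+(\mu'-\mu)\Gamma(Y))$ is a contraction for
every $Z$ once $|\mu'-\mu|$ is below a fixed constant. So $\Id-\mu'\Gamma$ is
onto. Finitely many steps prove (i).

For (ii) let $Z=S\xi+\cI(F(0)+\bF(\cdot,0),B(0)+\bB(\cdot,0))$. We have
$\cI(F(0),0)_t=(\Id-S(t))\Lambda^{-1}F(0)$ and
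$\|S(t)\|_{L(H_{-r},H)}\le Ct^{-r}$. Together with BDG this gives
\begin{equation}\label{eq:Z}
\|Z_t-S(t)\xi\|_p\le C\big(c_0+\hat L_0t^{1-\alpha-\hat\alpha}
+\hat L_1t^{1/2-\beta-\hat\beta}\big).
\end{equation}
The right-hand side is square integrable for $t^\gamma\mathrm dt$, so
$[Z]_t+\|Z_t\|_p\le CD_\xi(t)$. Define $\boldsymbol\Gamma$ like $\Gamma$, with
$\bF,\bB$ in place of $F,B$. Then \eqref{eq:SEE} reads
$X=(\Id-\Gamma)^{-1}(Z+\boldsymbol\Gamma(X))$. By
Lemma~\ref{lem:linear}(ii), $\boldsymbol\Gamma$ has Lipschitz constant at most
$Ct^\varrho$ for $[\,\cdot\,]_t$. For small $h_0$ there is therefore a unique
fixed point, with $[X^\xi]_t\le CD_\xi(t)$ and
$[X^\xi-X^{\xi'}]_t\le C[S(\xi-\xi')]_t$.

Define $X^\xi_t$ for every $t$ by the right-hand side of \eqref{eq:SEE}. This
process is adapted and continuous in probability in $H_{-1}$, so it has a
predictable modification. Lemma~\ref{lem:linear}(iii) gives \eqref{eq:weak}.
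\end{proof}

\subsection{Autonomous equations at a fixed time}

For $\cF_0$-measurable $\zeta\in L^p(\P;\cH)$ let $Y^\zeta$ be the solution on
$[0,\infty)$ of
\begin{equation}\label{eq:aut}
Y=S\zeta+\cI(F(Y),B(Y)).
\end{equation}
It is continuous in $L^p(\P;H_{-1})$. Lemmas~\ref{lem:exist}(i) and
\ref{lem:linear}(iii) and \eqref{eq:Z} give, for all $h>0$,
\begin{equation}\label{eq:aut1}
\|Y^\zeta\|_{p,2;h}\le C(c_0+|\zeta|_{p,h}),\qquad
\sup_{s\le h}|Y^\zeta_s-Y^{\zeta'}_s|_{p,h}\le C|\zeta-\zeta'|_{p,h}.
\end{equation}
Under (P1) or (P4) they also give
\begin{equation}\label{eq:aut2}
\|Y^\zeta\|_{p,p;h}\le C(c_0+\|\zeta\|_p).
\end{equation}
The solutions are built by Picard iterations. Hence the law of
$(Y^\zeta,Y^{\zeta'})$ depends only on the law of $(\zeta,\zeta')$, and $Y^x$
is a measurable function of $W$ for deterministic $x$.

\begin{lemma}[Dilation in law]\label{lem:dilation}
Assume \textup{(P1)} or \textup{(P4)}. Let
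$M=c_0+\|\zeta\|_p+\|\zeta'\|_p<\infty$, let $\varepsilon>0$, and let $u$ be
one of the processes $Y^\zeta$, $Y^\zeta-Y^{\zeta'}$,
$(\Id-S(\varepsilon))Y^\zeta$. Let $q\ge p$ and $r=p(q-1)/(p-1)$. Then for
every $h>0$
\[
\E\|u_h\|^q\le CM\,\|u\|_{r,r;h}^{q-1}.
\]
\end{lemma}

\begin{proof}
Let $\lambda\in[1/2,1)$ and $Y=Y^\zeta$. The process
$W^\lambda_t=\lambda^{-1/2}W_{\lambda t}$ is a cylindrical Wiener process for
$(\cF_{\lambda t})_{t\ge0}$, and $Y^\lambda_t=Y_{\lambda t}$ satisfies
\[
\mathrm dY^\lambda=\lambda\big(AY^\lambda+F(Y^\lambda)\big)\dd t
+\sqrt\lambda\,B(Y^\lambda)\dd W^\lambda .
\]
Write $\cI^\lambda$ for $\cI$ with $W^\lambda$ in place of $W$. Then
\[
Y^\lambda=S\zeta+\cI^\lambda\big(F(Y^\lambda),B(Y^\lambda)\big)
+\cI^\lambda\big((\lambda-1)(AY^\lambda+F(Y^\lambda)),
(\sqrt\lambda-1)B(Y^\lambda)\big).
\]
By Lemma~\ref{lem:linear}(i) and \eqref{eq:aut2}, the last term has
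$\|\cdot\|_{p,p;h}$-norm at most $C(1-\lambda)M$. Let $\tilde Y$ solve
\eqref{eq:aut} with $W^\lambda$ in place of $W$. Proposition~\ref{prop:pert}
gives $\|Y^\lambda-\tilde Y\|_{p,p;h}\le C(1-\lambda)M$. Do the same for
$\zeta'$. We obtain a process $\tilde u$ with the law of $u$ such that
\[
\|u_{\lambda\cdot}-\tilde u\|_{p,p;h}\le C(1-\lambda)M .
\]
We may assume that $R=M\|u\|_{r,r;h}^{q-1}$ is finite. Put $n(t)=\E\|u_t\|^q$
and $\bar n(t)=t^{-1}\int_0^tn(s)\dd s$. Then
$\bar n(h)=\|\tilde u\|^q_{q,q;h}$ and
$\bar n(\lambda h)=\|u_{\lambda\cdot}\|^q_{q,q;h}$. Use
$|a^q-b^q|\le q|a-b|(a+b)^{q-1}$, \eqref{eq:aut2}, and H\"older's inequality
with exponents $p$ and $p/(p-1)$. This gives
$|\bar n(h)-\bar n(\lambda h)|\le C(1-\lambda)R$ and
$\bar n(\lambda h)\le CR$. Consequently
\[
\frac1{(1-\lambda)h}\int_{\lambda h}^hn(t)\dd t
=\bar n(\lambda h)+\frac{\bar n(h)-\bar n(\lambda h)}{1-\lambda}\le CR .
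\]
Since $u$ is continuous in probability in $H_{-1}$, Fatou's lemma shows that
$n$ is lower semicontinuous. Letting $\lambda\uparrow1$ gives $n(h)\le CR$.
\end{proof}

For (P2) we need the following special case of \cite[Theorem~4.2.3]{Shen}.
Here $kI$ is the interval with the centre of $I$ and $k$ times its length, and
$(\phi)_{q,I}=(|I|^{-1}\int_I|\phi|^q)^{1/q}$.

\begin{lemma}[Shen]\label{lem:shen}
Let $q\in(2,\infty)$, let $I$ be a bounded interval, and let
$\phi\in L^2(4I)$ and $\psi\in L^q(4I)$. Suppose that for every interval $J$
with $4J\subset4I$ there are measurable $\phi_1,\phi_2\ge0$ with
$|\phi|\le\phi_1+\phi_2$ on $2J$ and
\[
(\phi_1)_{2,2J}\le N(\psi)_{2,4J},\qquad
\sup_{2J}\phi_2\le N\big((\phi)_{2,4J}+(\psi)_{2,4J}\big).
\]
Then $(\phi)_{q,I}\le C_{q,N}\big((\phi)_{2,4I}+(\psi)_{q,4I}\big)$.
\end{lemma}

\begin{prop}\label{prop:aut}
There is $\theta\in(0,1)$ such that for all $\cF_0$-measurable
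$\zeta,\zeta'\in L^p(\P;\cH)$ and all $h>0$
\begin{align}
\|Y^\zeta_h\|_p&\le C(c_0+|\zeta|_{p,h}),\label{eq:fix1}\\
\|Y^\zeta_h-Y^{\zeta'}_h\|_p&\le C|\zeta-\zeta'|_{p,h}^\theta
\big(c_0+|\zeta|_{p,h}+|\zeta'|_{p,h}\big)^{1-\theta}.\label{eq:fix2}
\end{align}
Moreover, $h\mapsto Y^\zeta_h$ is continuous from $(0,\infty)$ to $L^p(\P;H)$.
\end{prop}

\begin{proof}
It suffices to treat deterministic initial values $x,y\in H$. Indeed, $Y^x$ is
independent of $\cF_0$, so H\"older's inequality extends the assertions to
random variables with finitely many values in $H$. These are dense. Along an
approximating sequence the solutions are Cauchy in $L^p(\P;H)$ by
\eqref{eq:fix2}, locally uniformly in $h>0$, and \eqref{eq:aut1} identifies the
limit.

\emph{Cases \textup{(P1)} and \textup{(P4)}.} Let $u=Y^x-Y^y$,
$f=F(Y^x)-F(Y^y)$, $g=B(Y^x)-B(Y^y)$, and $\chi(t)=t/h$. The product rule gives
$\chi u=\cI(\chi f,\chi g)+\cI(u/h,0)$. By \eqref{eq:elem} and
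\eqref{eq:aut1}, for $t\le h$,
\[
\|\cI(u/h,0)_t\|_p\le\frac Ch\int_0^t\Big(\frac h{t-s}\Big)^{1/2}|u_s|_{p,h}\dd s
\le C|x-y|_h .
\]
Proposition~\ref{prop:pert} gives the first of the bounds
\begin{equation}\label{eq:interior}
\|Y^x-Y^y\|_{p,p;(h/4,h)}\le C|x-y|_h,\qquad
\|Y^x\|_{p,p;(h/4,h)}\le C(c_0+|x|_h).
\end{equation}
The second follows by taking $y=0$ and using \eqref{eq:aut2}.

Put $M=c_0+|x|_h+|y|_h$. By \eqref{eq:interior} there is $s\in(h/4,h/2)$ with
$\|Y^x_s\|_p+\|Y^y_s\|_p\le CM$. Apply Lemma~\ref{lem:dilation} with $q=r=p$ to
the solutions restarted at time $s$. With \eqref{eq:interior} it gives
\[
\|Y^x_h\|_p\le CM,\qquad \|Y^x_h-Y^y_h\|_p^p\le CM|x-y|_h^{p-1}.
\]
These are \eqref{eq:fix1} (take $y=x$) and \eqref{eq:fix2} with
$\theta=1-1/p$. The lemma also gives
\[
\|(\Id-S(\varepsilon))Y^x_h\|^p_p
\le C(c_0+\|x\|)\,\|(\Id-S(\varepsilon))Y^x\|^{p-1}_{p,p;h}.
\]
By dominated convergence this tends to zero as $\varepsilon\downarrow0$,
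locally uniformly in $h>0$. Each $S(\varepsilon)Y^x$ is continuous in
$L^p(\P;H)$, hence so is $Y^x$ on $(0,\infty)$.

\emph{Case \textup{(P2)}.} Here (P1) holds with $p=2$, so all assertions hold
in $L^2(\P;H)$. By interpolation it suffices to show
$\|Y^x_h\|_{2p}\le CM$, where $M=c_0+|x|_h$. The process $z=\cI(F(0),B(0))$ is
Gaussian, so $\|z_t\|_q\le C_qc_0$ for all $q<\infty$. Put $F_0=F-F(0)$. Almost
every path of $v=Y^x-z$ solves
\[
v=Sx+\cI(F_0(v+z),0).
\]
Fix such a path and an interval $4J=(a,b)\subset(0,\infty)$. By
Lemma~\ref{lem:linear}(iii), $v_a\in\cH$. Let $w$ solve $w'=Aw+F_0(w)$ on
$(a,b)$ with $w_a=v_a$. We apply the results already proved, with $p=2$, to
these deterministic equations. Proposition~\ref{prop:pert}, applied to $v+z$
and $w$, gives $(\|v-w\|)_{2,4J}\le C(\|z\|)_{2,4J}$. By \eqref{eq:fix1}, and
by Lemma~\ref{lem:linear}(i) applied in the equation for $w$,
\[
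\sup_{2J}\|w\|\le C|v_a|_{b-a}\le C(\|w\|)_{2,4J}
\le C(\|v\|)_{2,4J}+C(\|z\|)_{2,4J}.
\]
So Lemma~\ref{lem:shen} applies to $\phi=\|v\|$ and $\psi=\|z\|$, with a
deterministic constant. Divide $(h/4,h)$ into six intervals $I$ of length
$h/8$. Each satisfies $4I\subset(0,2h)$, and Proposition~\ref{prop:pert} gives
$(\|v\|)_{2,(0,2h)}\le C|x|_h+C(\|z\|)_{2,(0,2h)}$. Taking $L^q(\P)$-norms in
the conclusion of Lemma~\ref{lem:shen} yields
\[
\|Y^x\|_{q,q;(h/4,h)}\le C_qM\qquad\text{for all }q<\infty .
\]
Restart at a time $s\in(h/4,h/2)$ with $\|Y^x_s\|_2\le CM$.
Lemma~\ref{lem:dilation}, with $(p,q,r)$ replaced by $(2,2p,4p-2)$, gives
$\|Y^x_h\|_{2p}\le CM$.

\emph{Case \textup{(P3)}.} Let $\rho=(p-1)^{-1/2}$. The pair $(F,B/\rho)$
satisfies (P1) with $p=2$. Let $Z^x$ be its solution driven by
$W'=\rho W+\sqrt{1-\rho^2}\,\tilde W$, where $\tilde W$ is an independent copy
of $W$ on an extension of the basis. Conditioning on $W$ turns
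$\int\Phi\dd W'$ into $\rho\int\E[\Phi\,|\,W]\dd W$. Since $F$ and $B$ are
affine, $\E[Z^x_t\,|\,W]$ solves \eqref{eq:aut}, and so it equals $Y^x_t$.
Nelson's hypercontractivity theorem~\cite{Nel} states that
$\|\E[\phi(W')\,|\,W]\|_{L^p(\P)}\le\|\phi(W')\|_{L^2(\P)}$ for this $\rho$.
Apply it to $\|Z^x_t\|$, $\|Z^x_t-Z^y_t\|$, and $\|Z^x_t-Z^x_s\|$. The three
assertions for $Y$ in $L^p$ then follow from those for $Z$ in $L^2$.
\end{proof}

\subsection{Existence, uniqueness, and regularity at the critical exponents}

\begin{theorem}\label{thm:main}
In the setting of Subsection~\ref{sec:setting} there are $C<\infty$ and
$\vartheta\in(0,1]$ such that the following holds for all initial values
$\xi,\xi'$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:SEE} has a solution $X^\xi$, unique up to
modifications.
\item For every $t\in(0,T]$ we have $X^\xi_t\in H$ almost surely and
\[
\|X^\xi_t\|_{L^p(\P;H)}\le C\big([S\xi]_t+c_0+\hat L_0\,t^{1-\alpha-\hat\alpha}
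+\hat L_1\,t^{1/2-\beta-\hat\beta}\big).
\]
\item The map $t\mapsto X^\xi_t$ is continuous from $(0,T]$ to $L^p(\P;H)$.
\item For every $t\in(0,T]$,
\[
\|X^\xi_t-X^{\xi'}_t\|_{L^p(\P;H)}
\le C\,[S(\xi-\xi')]_t^{\vartheta}\,\big(D_\xi(t)+D_{\xi'}(t)\big)^{1-\vartheta}.
\]
If $F$ and $B$ are affine, one can take $\vartheta=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $T\le h_0$, where $h_0$ is as in Lemma~\ref{lem:exist} and will be
decreased once more. Then (i) holds. Write $X=X^\xi$. Fix $t\in(0,T]$ and
$h\in(0,t/2]$, and let $D=D_\xi(t)$. For $n\ge0$ put
\[
h_n=2^{-n}h,\quad t_n=t-h_n,\quad I_n=[t_n,t],\quad
\epsilon_n=(h_n/t)^\varrho,\quad M_n=D+|X_{t_n}|_{p,h_n}.
\]
Each $M_n$ is finite by \eqref{eq:weak}. Let $Y^n$ solve the autonomous
equation from time $t_n$ with $Y^n_{t_n}=X_{t_n}$.

\emph{Step 1: comparison in the weak norm.} On $I_n$ let
$Z^n=\cI(1_{I_n}\bF(\cdot,X),1_{I_n}\bB(\cdot,X))$. Since
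$I_n\subset[t/2,t]$, Lemma~\ref{lem:linear}(ii) and (iii) give
\[
\|Z^n\|_{p,2;I_n}+\sup_{s\in I_n}|Z^n_s|_{p,h_n}
\le Ch_n^\varrho\|X\|_{p,2;I_n}+C\epsilon_nD .
\]
Proposition~\ref{prop:pert} gives $\|X-Y^n\|_{p,2;I_n}\le C\|Z^n\|_{p,2;I_n}$,
and \eqref{eq:aut1} gives $\|Y^n\|_{p,2;I_n}\le CM_n$. For small $h_0$ these
three bounds imply $\|X\|_{p,2;I_n}\le CM_n$. We insert this, note that
$h_n^\varrho\le\epsilon_n$, and use Lemma~\ref{lem:linear}(iii) once more to
obtain
\begin{equation}\label{eq:step1}
\sup_{s\in I_n}|X_s-Y^n_s|_{p,h_n}\le C\epsilon_nM_n .
\end{equation}

\emph{Step 2: iteration.} After time $t_{n+1}$ both $Y^{n+1}$ and $Y^n$ solve
the autonomous equation. They start from $X_{t_{n+1}}$ and $Y^n_{t_{n+1}}$, and
$\|Y^n_{t_{n+1}}\|_p\le CM_n$ by \eqref{eq:fix1}. For $s\in I_{n+2}$ we have
$s-t_{n+1}\in[h_n/4,h_n/2]$. Hence \eqref{eq:fix2}, \eqref{eq:elem}, and
\eqref{eq:step1} give
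\begin{equation}\label{eq:step2}
\sup_{s\in I_{n+2}}\|Y^{n+1}_s-Y^n_s\|_p\le C\epsilon_n^\theta M_n .
\end{equation}
Put $N_n=D+\sup_{s\in I_{n+1}}\|Y^n_s\|_p$. Then $N_0\le CM_0$ by
\eqref{eq:fix1}. By \eqref{eq:step2} and \eqref{eq:step1} there is $C_1\ge1$
with
\[
N_{n+1}\le N_n+C_1\epsilon_n^\theta M_n,\qquad
M_{n+1}\le C_1N_n+C_1\epsilon_n^\theta M_n .
\]
So $R_n=\max\{C_1N_n,M_n\}$ satisfies
$R_{n+1}\le(1+C_1^2\epsilon_n^\theta)R_n$. As
$\sum_n\epsilon_n^\theta\le C$, we conclude that $M_n\le CM_0$ for all $n$. By
\eqref{eq:step2} the sequence $(Y^n_t)$ converges in $L^p(\P;H)$. Its limit is
$X_t$, because $|X_t-Y^n_t|_{p,t}\to0$ by \eqref{eq:step1} and
\eqref{eq:elem}. Therefore
\begin{equation}\label{eq:step3}
\|X_t-Y^0_t\|_p\le C(h/t)^{\varrho\theta}M_0,\qquad \|Y^0_t\|_p\le CM_0 .
\end{equation}

\emph{Step 3: proof of \textup{(ii)--(iv)}.} Note that $D_\xi(s)\le CD_\xi(t)$
for $s\in[t/2,t]$. For $h=t/2$, \eqref{eq:weak} gives $M_0\le CD$, and (ii)
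follows. By (ii) we now have $M_0\le CD$ for every $h\le t/2$.

Given $t^*\in(0,T]$, fix $s<t^*$ close to $t^*$. For $t$ near $t^*$,
\eqref{eq:step3} with $h=t-s$ puts $X_t$ within
$C((t-s)/t)^{\varrho\theta}D_\xi(t)$ of the autonomous solution started from
$X_s$ at time $s$. That solution is continuous at $t^*$ by
Proposition~\ref{prop:aut}. Letting $s\uparrow t^*$ proves (iii).

For (iv) let $\Delta=[S(\xi-\xi')]_t$ and
$D'=D_\xi(t)+D_{\xi'}(t)\ge\Delta$. We may assume $\Delta>0$. Choose
$h=t\Delta/(2D')$. By \eqref{eq:weak} and \eqref{eq:elem},
\[
|X^\xi_{t-h}-X^{\xi'}_{t-h}|_{p,h}\le C(t/h)^{1/2}\Delta
\le C(\Delta/D')^{1/2}D' .
\]
Now \eqref{eq:step3} for both solutions and \eqref{eq:fix2} give
\[
\|X^\xi_t-X^{\xi'}_t\|_p
\le CD'\big((\Delta/D')^{\varrho\theta}+(\Delta/D')^{\theta/2}\big).
\]
This is (iv) with $\vartheta=\varrho\theta$.

\emph{Step 4: general $T$, and affine coefficients.} Restart the equation at
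the times $jh_0/2$, $j\ge1$. Each restarted equation is of the same type, with
$\gamma=\hat\alpha=\hat\beta=0$ and an initial value in $L^p(\P;H)$. Finitely
many applications of the above prove (i)--(iv), possibly with a smaller
$\vartheta$.

If $F$ and $B$ are affine, then $X^\xi-X^{\xi'}$ solves an equation of the form
\eqref{eq:SEE}. Its critical coefficients are the linear parts of $F$ and $B$.
Its other coefficients are $\bF(t,x+X_t^{\xi'})-\bF(t,X_t^{\xi'})$ and the
analogous difference for $\bB$. For this equation $c_0=\hat L_0=\hat L_1=0$, so
(ii) is (iv) with $\vartheta=1$.
\end{proof}

To recover \cite[Theorem~2.9(i),(ii)]{AJK}, take $F=B=0$ and choose $\gamma$
such that the weight exponent $\lambda$ of that theorem satisfies
$\lambda<(1+\gamma)/2$. Minkowski's inequality gives
$[u]_t\le Ct^{-\lambda}\sup_{s\le t}s^\lambda\|u_s\|_p$. Hence the initial
values and the uniqueness class of~\cite{AJK} are contained in ours.

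\begin{corollary}\label{cor:sa}
In the setting of Subsection~\ref{sec:setting} let $A$ be self-adjoint,
$0\le\delta\le(1+\gamma)/2$, and
$\lambda\ge\max\{\delta,\alpha+\hat\alpha-1,\beta+\hat\beta-1/2\}$. Then every
$\cF_0$-measurable $\xi\in L^p(\P;H_{-\delta})$ is an initial value, and
\[
\sup_{t\in(0,T]}t^\lambda\|X^\xi_t\|_p
\le C\big(\|\xi\|_{L^p(\P;H_{-\delta})}+c_0+\hat L_0+\hat L_1\big).
\]
If $F$ and $B$ are affine, then also
$\sup_{t\in(0,T]}t^\delta\|X^\xi_t-X^{\xi'}_t\|_p
\le C\|\xi-\xi'\|_{L^p(\P;H_{-\delta})}$.
\end{corollary}

\begin{proof}
For $\nu>0$ we have
\[
t^{-1-\gamma}\int_0^ts^\gamma e^{-2\nu s}\dd s
\le C\min\{1,(\nu t)^{-1-\gamma}\}\le C(\nu t)^{-2\delta}.
\]
The spectral theorem gives
$[S\xi]_t\le Ct^{-\delta}\|\xi\|_{L^p(\P;H_{-\delta})}$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples and counterexamples for SEEs at the critical exponents}
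\label{sec:examples}

\subsection{Stochastic heat equations and quasilinear systems}

For the periodic stochastic heat equation with space-time white noise,
Lipschitz dependence on initial values in $H_{-\delta}$ is proved in~\cite{AJK}
for $\delta<1/2$. For the parabolic Anderson model it is disproved there for
$\delta>1/2$. Corollary~\ref{cor:sa} with $F=B=0$ shows that it holds at
$\delta=1/2$. In the next example all three exponents are critical.

\begin{corollary}
Let $\mathcal O\subset\R^d$ be bounded and open. Let $a$ and $\sigma$ be
measurable maps from $\mathcal O\times\R^{m\times d}$ to $\R^{m\times d}$ and
to $\ell^2(\N;\R^m)$. Assume that they are Lipschitz in the second variable,
uniformly in the first, that $a(\cdot,0)$ and $\sigma(\cdot,0)$ are square
integrable, and that for some $\nu\in(0,1)$ and all $x,P,Q$
\[
\big(a(x,P)-a(x,Q)\big):(P-Q)-\tfrac12|\sigma(x,P)-\sigma(x,Q)|^2
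\ge\nu|P-Q|^2 .
\]
Then there is $p>2$ such that for every $\xi\in L^2(\mathcal O;\R^m)$ the
solution of
\[
\mathrm dX=\operatorname{div}a(x,\nabla X)\dd t
+\sum\nolimits_k\sigma_k(x,\nabla X)\dd W^k,\qquad X_0=\xi,
\]
with zero Dirichlet boundary values satisfies
$\|\nabla X_t\|_{L^p(\P;L^2)}\le Ct^{-1/2}(1+\|\xi\|_{L^2})$ for every
$t\in(0,T]$.
\end{corollary}

\begin{proof}
Take $H=H_0^1(\mathcal O;\R^m)$ with norm $\|\nabla u\|_{L^2}$, and let $A$ be
the Dirichlet Laplacian. Then $H_{-1/2}=L^2$. Put
$F(u)=\operatorname{div}(a(\cdot,\nabla u)-\nabla u)$ and
$B(u)=\sigma(\cdot,\nabla u)$. For $p=2$ condition $(\mathrm C_0)$ holds with
$\kappa=1-\nu$. So (P1) holds for some $p>2$, and Corollary~\ref{cor:sa}
applies with $\delta=1/2$.
\end{proof}

\subsection{Linear equations}

The following example is of the type found by Brze\'zniak \&
Veraar~\cite{BrV}.

\begin{prop}\label{prop:nec}
Let $H=\ell^2$, $\Lambda=\operatorname{diag}(2^n)$, $U=\R$, $F(x)=a\Lambda x$,
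$B(x)=b\Lambda^{1/2}x$, and $\bF=\bB=0$, where $a,b\in\R$. Let
$\delta\in(0,1/2]$. Then every $\xi\in H_{-\delta}$ has a solution satisfying
\eqref{eq:goal} if and only if $(\mathrm C_0)$ holds. Moreover, the constant
$\sqrt{(p-1)/2}$ in Lemma~\ref{lem:sharp} is optimal.
\end{prop}

\begin{proof}
Let $k=a+\frac{p-1}2b^2$. The wedge term vanishes, so $(\mathrm C_0)$ and (P1)
both say that $k<1$. The coordinates of any solution are geometric Brownian
motions, with $\|X^n_t\|_{L^p(\P)}=|\xi_n|\exp(2^n(k-1)t)$. If $k\ge1$, take
$\xi_n=n$. Then $\xi\in H_{-\delta}$ and $\|X_t\|_p=\infty$ for all $t$.

For the last claim take $a=0$, $b=\sqrt{2/(p-1)}$, and $\xi=(1,0,0,\dots)$.
Then $\|X\|_{p,p;h}=1$ and $\|B(X)\|_{p,p;h}=b$ for all $h$. On the other hand
$\|X-\cI(0,B(X))\|_{p,p;h}=\|S\xi\|_{p,p;h}\to0$ as $h\to\infty$. So no
constant below $1/b$ is possible.
\end{proof}

\subsection{Dependence on time and on the initial value}

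\begin{prop}\label{prop:time}
\leavevmode
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:main}(ii) becomes false if $\alpha=1$ or $\beta=1/2$ is
admitted for the time-dependent coefficients, even if these are bounded,
deterministic, and independent of the state.
\item Theorem~\ref{thm:main}(iv) can fail with $\vartheta=1$, even for
$B=\bB=0$ and arbitrarily small $\ell_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E=L^2((1,\infty),\mathrm d\nu/\nu)$, and let $\Lambda$ act on $E$ as
multiplication by $\nu$. Fix a non-zero $\varphi\in C_c^\infty((1,2))$ with
$\varphi\ge0$, and put $\varphi_s(\nu)=\varphi(\nu s)$. Then
$\|\varphi_s\|_E+s\|\partial_s\varphi_s\|_E$ is bounded in $s>0$. For
$\nu\ge2$ the integrals
\[
c=\int_0^1\nu e^{-\nu s}\varphi(\nu s)\dd s,\qquad
c'=\int_0^1\nu e^{-2\nu s}\varphi(\nu s)^2\dd s
\]
are positive and independent of $\nu$.

(i) Let $H=E$, $U=\R$, and $\xi=0$. If the only non-zero coefficient is
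$\bF=\Lambda\varphi_{1-t}$, then $X_1(\nu)=c$ for $\nu\ge2$. If it is
$\bB=\Lambda^{1/2}\varphi_{1-t}$, then $\E|X_1(\nu)|^2=c'$ for $\nu\ge2$. In
both cases $\E\|X_1\|^2=\infty$.

(ii) Let $H=\R^2\times E$, with $\Lambda$ the identity on $\R^2$. Put
\[
\bF(t,(r,s,u))=(r,s-1,0),\qquad
F(r,s,u)=\big(0,0,\varepsilon\min\{|r|,|s|\}\Lambda\varphi_{|s|}\big).
\]
Then $\ell_0\le C\varepsilon$. For $r\in[0,1/2)$ the solution from $(r,1,0)$ is
$(r,1-t,u^r_t)$. Here $u^0=0$, and $u^r_1(\nu)=c\varepsilon r$ for
$2\le\nu\le1/r$ if $r>0$. Thus
$\|u^r_1-u_1^0\|_E\ge c\varepsilon r\sqrt{\log(1/(2r))}$, which is not $O(r)$.
\end{proof}

\subsection{Equations with nonlinear drift and nonlinear noise}

For small $\varepsilon$ the next example satisfies $(\mathrm C_0)$, even with
any prescribed constant in place of $(p-1)/2$.

\begin{prop}\label{prop:cascade}
Let $p>2$, $\varepsilon\in(0,1)$, and $T>0$. There are a self-adjoint $A$ and
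Lipschitz maps $F,B$ with $\ell_1\le\varepsilon$ and
\[
\langle\Lambda^{-1}(F(x)-F(y)),x-y\rangle\le\tfrac14\|x-y\|^2
\qquad\text{for all }x,y\in H,
\]
such that the square integrable solution $Y$ of \eqref{eq:aut} with $Y_0=0$ has
$\E\|Y_T\|^p=\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: a contractive diffusion with a heavy-tailed observable.} Fix
$m\in\N$ with $m(p-2)>4$, and identify $\mathbb C^m$ with $\R^{2m}$. For
$\rho\in(0,1/4)$ put
\[
\psi(z)=\rho^{-1-m/4}\Big(\sum\nolimits_j\operatorname{Re}z_j-1\Big)^+,\qquad
\Phi(z)=\tfrac12|z|^2+\tfrac12\psi(z)^2,\qquad R=\rho^{-m/4}.
\]
Let $J=\operatorname{diag}(i\omega_1,\dots,i\omega_m)$ with rationally
independent $\omega_j\in\R$. For $k>0$ let $b(z)=kJz-\nabla\Phi(z)$. Then $b$
is Lipschitz, $b(0)=0$, and
\begin{equation}\label{eq:b}
\big(b(z)-b(z')\big)\cdot(z-z')\le-|z-z'|^2-|\psi(z)-\psi(z')|^2 ,
\end{equation}
because $J$ is skew and $(s^+-t^+)(s-t)\ge(s^+-t^+)^2$. So the diffusion
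$\mathrm dz=b(z)\dd t+\mathrm dw$, with $w$ a Brownian motion in $\R^{2m}$, is
exponentially contractive. It has a unique invariant law $\mu_k$, and
$\int|z|^2\dd\mu_k\le m$. For $\phi\in C_c^\infty$,
\begin{equation}\label{eq:inv}
\int\big(kJz\cdot\nabla\phi+\tfrac12\Delta\phi-\nabla\Phi\cdot\nabla\phi\big)
\dd\mu_k=0 .
\end{equation}
Let $\mu$ be a weak limit point of $\mu_k$ as $k\to\infty$. Dividing
\eqref{eq:inv} by $k$ shows that $\mu$ is invariant under $e^{tJ}$. Hence it is
invariant under the torus of all rotations $z_j\mapsto e^{is_j}z_j$. Denote
averages over this torus by a bar, and let
$L=\frac12\Delta-\nabla\bar\Phi\cdot\nabla$. For $\bar\phi$ the first term in
\eqref{eq:inv} vanishes. The torus invariance of $\mu$ then gives
\[
\int L\phi\dd\mu=\int L\bar\phi\dd\mu
=\int\big(\tfrac12\Delta\bar\phi-\nabla\Phi\cdot\nabla\bar\phi\big)\dd\mu=0 .
\]
By Echeverr\'ia's theorem \cite[Theorem~4.9.17]{EK}, $\mu$ is invariant for the
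diffusion generated by $L$. That diffusion is contractive as well, so $\mu$ has
density proportional to $e^{-2\bar\Phi}$.

Consider the set
\[
G=\Big\{z:\ \min_j|z_j|>\tfrac1{2m},\quad
\sum\nolimits_j\operatorname{Re}z_j>1+\rho,\quad
\sum\nolimits_j|z_j|<1+3\rho\Big\}.
\]
On $G$ we have $\psi>R$. In polar coordinates, let the radii have sum in
$(1+2\rho,1+3\rho)$ and let the angles be at most a small multiple of
$\sqrt\rho$. This shows that $G$ has volume at least $c_m\rho^{1+m/2}$. On the
torus through a point of $G$ we have $\psi\le3R$, and $\psi$ vanishes unless
all angles are at most $C_m\sqrt\rho$. Hence
$\overline{\psi^2}\le C_mR^2\rho^{m/2}=C_m$ on $G$, and $\bar\Phi\le C_m$
there. Since also $\bar\Phi\ge|z|^2/2$ everywhere, we get
$\mu(\psi>R)\ge c_m\rho^{1+m/2}$. Therefore
\[
R^p\mu(\psi>R)\ge c_m\rho^{1-m(p-2)/4}\to\infty\qquad(\rho\downarrow0).
\]
Put $\sigma=\varepsilon/\sqrt{2m}$. As $\{\psi>R\}$ is open, we can fix $\rho$,
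$k$, and $q$ with
\begin{equation}\label{eq:q}
(\sigma R)^{-p}<q<\mu_k(\psi>R).
\end{equation}

\emph{Step 2: a cascade.} Let $H=\ell^2(\N;\R^{2m}\times\R)$, with elements
$(z_n,y_n)_{n\ge1}$, and let $a_n=(\sigma R)^n$. Let $\Lambda$ multiply $z_n$
by $\nu_n$ and $y_n$ by $\nu_n'$, where $\nu_n,\nu_n'\ge1$ are chosen below.
With independent Brownian motions $w^n$ in $\R^{2m}$ consider
\begin{align*}
\mathrm dz_n&=\nu_na_n\,b(z_n/a_n)\dd t+\sqrt{\nu_n}\,g_n\dd w^n,\\
\mathrm dy_n&=\nu_n'\big(a_n\psi(z_n/a_n)-y_n\big)\dd t,
\end{align*}
where $g_1=a_1$ and $g_n=\min\{\sigma|y_{n-1}|,a_n\}$ for $n\ge2$. This is
\eqref{eq:aut} with $\ell_1\le\sqrt{2m}\,\sigma=\varepsilon$ and
\[
(\Lambda^{-1}F)_n=\big(z_n+a_nb(z_n/a_n),\ a_n\psi(z_n/a_n)\big).
\]
The map $F$ is Lipschitz and $F(0)=0$. The asserted inequality for $F$ follows
from \eqref{eq:b} and $st-s^2\le t^2/4$. In particular (P1) holds with $p=2$,
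so the solution $Y$ from $0$ exists. Its first $n$ levels depend only on
$w^1,\dots,w^n$ and on the first $n$ pairs of speeds.

Let $E_0=\Omega$ and $E_n=\{y_n(T)>Ra_n\}$. We choose the speeds inductively so
that $\P(E_n)>q\,\P(E_{n-1})$. Condition on $w^1,\dots,w^{n-1}$. Then $g_n$ is
a fixed continuous function with values in $[0,a_n]$. On $E_{n-1}$ it equals
$a_n$ on some interval $[T-s,T]$ with $s>0$. By \eqref{eq:b} the conditional
second moment of $z_n/a_n$ is at most $m$ at all times. On $[T-s,T]$ the
process $z_n/a_n$ is the diffusion of Step~1 run at speed $\nu_n$. By
contractivity, the conditional law of $z_n(T)/a_n$ tends to $\mu_k$ on
$E_{n-1}$ as $\nu_n\to\infty$. Fatou's lemma and \eqref{eq:q} let us fix
$\nu_n$ with
\[
\P\big(\psi(z_n(T)/a_n)>R\big)>q\,\P(E_{n-1}).
\]
As $\nu_n'\to\infty$ we have $y_n(T)\to a_n\psi(z_n(T)/a_n)$ almost surely. So
a large $\nu_n'$ gives $\P(E_n)>q\,\P(E_{n-1})$. It follows that
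\[
\E\|Y_T\|^p\ge(Ra_n)^pq^n=R^p\big((\sigma R)^pq\big)^n
\]
for every $n$. By \eqref{eq:q} the right-hand side tends to infinity.
\end{proof}

\end{document}
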